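# A Short Proof of Consistency of an Euler Scheme for Invariant Distributions of Constrained Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of a heavily loaded queueing network is often approximated by the invariant distribution of a reflected diffusion in a polyhedral cone. Budhiraja, Chen and Rubenthaler showed that this distribution is the almost sure limit of the weighted empirical measures of an Euler scheme with vanishing steps, and that the convergence extends to test functions of small exponential growth. We give a short proof of both statements in full generality. It uses no Lyapunov function, no boundary measures and no Echeverría type criterion. Stability comes from multiplying the simulated path by an explicit function of time and applying the Lipschitz property of the Skorohod map once. The limit is identified by averaging over time blocks of growing length.

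*Key words:* reflected diffusions, Skorohod problem, invariant measures, stochastic algorithms.

## 1. Introduction

Since the work of Reiman [15], diffusions with oblique reflection have been the standard heavy traffic models for queueing networks. For generalized Jackson networks their invariant distributions also approximate the steady state of the network [6]. Explicit formulas for these distributions exist only in special cases, such as the product form models of Harrison and Williams [7], so in general they must be computed.

Dai and Harrison [5] do this by approximately solving an adjoint equation. An alternative, attractive in high dimension, is to average along one simulated path. For diffusions in $\mathbb R^m$, Lamberton and Pagès [11] showed that an Euler scheme with vanishing steps gives consistent averages. Budhiraja, Chen and Rubenthaler [4] proved the corresponding theorem in polyhedral cones. Later work includes the framework of Pagès and Rey [14], based on Lyapunov inequalities and approximation of the generator, and a different scheme for reflected diffusions [12], analyzed through a Poisson equation with Neumann boundary condition. Our purpose is to give an elementary proof of the consistency theorem of [4]. We first recall the model.

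Let $n_1,\dots,n_N$ and $d_1,\dots,d_N$ be unit vectors in $\mathbb R^m$ with $\langle d_i,n_i\rangle>0$, and let
$$G=\{x\in\mathbb R^m:\langle x,n_i\rangle\ge0,\ i=1,\dots,N\}.$$
For $x\in\partial G$, let $d(x)$ be the set of unit vectors that are nonnegative combinations of those $d_i$ for which $\langle x,n_i\rangle=0$.

**Definition 1.1.** Let $\psi:[0,\infty)\to\mathbb R^m$ be right continuous with left limits (RCLL), with $\psi(0)\in G$. A pair $(\phi,\eta)$ of RCLL paths solves the *Skorohod problem* for $\psi$ if:

1. $\phi=\psi+\eta$ takes values in $G$, and $\eta(0)=0$;
2. the total variation $|\eta|(t)$ of $\eta$ on $[0,t]$ is finite for every $t$;
3. $d\eta=\gamma\,d|\eta|$ for a measurable $\gamma$, where $\phi(s)\in\partial G$ and $\gamma(s)\in d(\phi(s))$ for $d|\eta|$-almost every $s$.

When the solution is unique we write $\phi=\Gamma(\psi)$.

**Condition 1.1.** The Skorohod problem has a unique solution for every such $\psi$, and for some $K\ge1$,
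$$\sup_{t\ge0}|\Gamma(\psi_1)(t)-\Gamma(\psi_2)(t)|\le K\sup_{t\ge0}|\psi_1(t)-\psi_2(t)|.$$

Given an $m$-dimensional Wiener process $W$, the constrained diffusion started at $x\in G$ is defined by
$$X^x=\Gamma\Big(x+\int_0^\cdot b(X^x(s))\,ds+\int_0^\cdot\sigma(X^x(s))\,dW(s)\Big).\tag{1.1}$$
Let $\mathcal C=\{-\sum_i\beta_id_i:\beta_i\ge0\}$. The coefficients satisfy three conditions.

**Condition 1.2.** The maps $b:G\to\mathbb R^m$ and $\sigma:G\to\mathbb R^{m\times m}$ are Lipschitz, and both are bounded in norm by $a<\infty$.

**Condition 1.3.** For some $\delta>0$ and all $x\in G$, we have $b(x)\in\mathcal C$ and $\operatorname{dist}(b(x),\partial\mathcal C)\ge\delta$.

**Condition 1.4.** The matrices $\sigma(x)\sigma(x)^T$ are positive definite, uniformly in $x\in G$.

These conditions are in force throughout. The additional completely-S condition assumed in [4] will not be used. The following result of Atar, Budhiraja and Dupuis [1, Theorems 2.1 and 2.2, Remark 2.1] defines the measure to be computed.

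**Theorem 1.1.** *Equation (1.1) has a unique continuous adapted solution. It is given by Picard iteration, so its law depends only on $x$. The solutions form a Markov process whose semigroup $P_tg(x)=\mathbf Eg(X^x(t))$ preserves bounded continuous functions. This semigroup has exactly one invariant probability measure $\nu$.*

We write $\mu(f)=\int f\,d\mu$, denote weak convergence by $\Rightarrow$, and let $C_b(G)$ be the space of bounded continuous functions on $G$. Matrices carry the operator norm, and continuous paths the topology of locally uniform convergence. The letter $C$ denotes a finite deterministic constant that may change from line to line.

### 1.1 Numerical Scheme and Main Results

Let $\lambda_k>0$ satisfy
$$\lambda_k\to0,\qquad\Lambda_k:=\lambda_1+\dots+\lambda_k\to\infty,$$
and put $\Lambda_0=0$. The steps need not be monotone. The noise vectors $U_k=(U_{k,1},\dots,U_{k,m})^T$ need not be identically distributed, and are subject only to the following condition.

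**Condition 1.5.** The variables $U_{k,i}$ are independent, with mean $0$ and variance $1$. For some $\alpha\in(0,\infty)$, $\mathbf Ee^{\theta U_{k,i}}\le e^{\alpha\theta^2}$ for all $k$, $i$ and $\theta\in\mathbb R$.

Let $\mathcal S(x,v)$ be the value at time $1$ of $\Gamma$ applied to the path $t\mapsto x+tv$. The scheme of [4] starts from a point $X_0=x_0\in G$ and sets
$$X_k=\mathcal S\big(X_{k-1},\ \lambda_kb(X_{k-1})+\sqrt{\lambda_k}\,\sigma(X_{k-1})U_k\big).\tag{1.2}$$
Its weighted empirical measures are
$$\nu_n=\frac1{\Lambda_n}\sum_{k=1}^n\lambda_k\delta_{X_{k-1}}.$$
We prove the two consistency theorems of [4].

**Theorem 1.2.** *With probability one, $\nu_n\Rightarrow\nu$.*

**Theorem 1.3.** *Let $\zeta=\delta/(128\,m\alpha a^2K^3)$. With probability one, $\nu_n(f)\to\nu(f)$ for every continuous $f:G\to\mathbb R$ such that $e^{-\zeta|x|}f(x)\to0$ as $|x|\to\infty$. Every such $f$ is $\nu$-integrable.*

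The paper [4] also has a separate result on rates of convergence for special test functions, which we do not revisit.

The proof in [4], the only earlier one known to us, has two parts. For tightness, a hitting time Lyapunov function is imported from [1] and shown to satisfy a drift inequality along the scheme. To identify the limit, an extension of Echeverría's criterion to constrained processes [10] is invoked. That requires constructing approximate boundary measures for each face, bounding their masses by means of an auxiliary test function, and locating the supports of their limits.

The proof below needs none of these ingredients. A pathwise inequality, Lemma 2.1, bounds the tail of the scheme at any time by the tail of a single martingale. We then cut time into the blocks $[n^2,(n+1)^2)$ and consider the conditional mean occupation measure of each block. The blocks are long enough for these measures to be tight and nearly invariant. One martingale strong law transfers both their moment bound and their limit to $\nu_n$. Apart from Theorem 1.1, only textbook facts on martingales and weak convergence are used (see, for example, [8]).

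Several of the ideas have antecedents. In [1, Theorem 3.1], a noiseless constrained path is multiplied by an affine function of time to prove that it decays. Lemma 2.1 adapts this device to noisy paths, with a different factor and a stopping argument. The invariance argument is that of Krylov and Bogoliubov [9], the use of a martingale strong law for Markov averages goes back to Breiman [3], and Lemma 2.5 follows the martingale method of Stroock and Varadhan [16].

For schemes with vanishing steps, the closest work is that of Pagès and Panloup [13, Theorem 2]. They also deduce invariance of limit points from a finite horizon approximation, but they take almost sure tightness and monotone steps as hypotheses. A related approach to marginal laws, for smooth semigroups, appears in [2].

Section 2.1 contains the stability estimates. Section 2.2 identifies the limit and proves Theorem 1.2, and Section 2.3 deduces Theorem 1.3.

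## 2. Proofs of Theorems 1.2 and 1.3

Definition 1.1 is preserved by stopping, concatenation and linear changes of time. By stopping, Condition 1.1 gives
$$\sup_{s\le t}|\Gamma(\psi_1)(s)-\Gamma(\psi_2)(s)|\le K\sup_{s\le t}|\psi_1(s)-\psi_2(s)|,\tag{2.1}$$
so $\Gamma$ also acts on paths defined on a bounded interval. Taking $\psi_2=\psi_1(\cdot\wedge u)$ shows that $\Gamma$ maps continuous paths to continuous paths.

Let $\mathcal F_k$ be the $\sigma$-field generated by $U_1,\dots,U_k$. Put $j(t)=\max\{k:\Lambda_k\le t\}$ and $\bar X(t)=X_{j(t)}$. Let $M$ be the continuous path that starts at $0$ and has slope $\lambda_k^{-1/2}\sigma(X_{k-1})U_k$ on $(\Lambda_{k-1},\Lambda_k)$. Define
$$\hat X=\Gamma\Big(x_0+\int_0^\cdot b(\bar X(s))\,ds+M\Big).\tag{2.2}$$
Concatenating the steps in (1.2) shows that $\hat X(\Lambda_k)=X_k$.

For $s\le u$, let $Q_{s,u}(x,\cdot)$ be the law of $X_{j(u)}$ when (1.2) is run from $X_{j(s)}=x$. These are the transition kernels of the Markov process $\bar X$ with respect to the filtration $(\mathcal F_{j(t)})$.

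By the *scheme restarted at $(s,x)$* we mean the scheme with initial point $x$, steps $\lambda_{j(s)+k}$ and noise $U_{j(s)+k}$, $k\ge1$. It satisfies our hypotheses with the same constants. The measure $Q_{s,s+t}(x,\cdot)$ is the law of its interpolation (2.2) at the time $t'=\Lambda_{j(s+t)}-\Lambda_{j(s)}$, and
$$|t'-t|\le\sup_{k>j(s)}\lambda_k.\tag{2.3}$$

### 2.1 Tightness

The main step is to measure $\hat X$ against a radius that shrinks at speed $\delta$ and equals $r$ at time $t$.

**Lemma 2.1.** *Fix $t\ge0$ and $r>0$, and let*
$$w(s)=\frac1{r+\delta(t-s)},\qquad0\le s\le t.$$
*If $|\hat X(t)|\ge r$, then*
$$w(0)|x_0|+\max_{s\le t}\Big|\int_0^sw\,dM\Big|\ge\frac1K.$$

*Proof.* Let $\eta$ be the constraining term in (2.2), and put $z=w\hat X$. All paths here are continuous and of bounded variation. Since $\dot w=\delta w^2$, the product rule gives
$$z(s)=w(0)x_0+A(s)+\int_0^sw\,dM+\int_0^sw\,d\eta,$$
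where
$$A(s)=\int_0^sw(u)\big[b(\bar X(u))+\delta z(u)\big]\,du.$$
As $G$ is a cone and $w>0$, the point $z(s)$ lies in $G$, on the same faces as $\hat X(s)$. The path $\int w\,d\eta$ has variation measure $w\,d|\eta|$ and the same direction $\gamma$ as $\eta$. By Definition 1.1,
$$z=\Gamma\Big(w(0)x_0+A+\int_0^\cdot w\,dM\Big)\quad\text{on }[0,t].$$

We have $|z(t)|\ge1$ by hypothesis. Let $\tau\le t$ be the first time at which $|z|\ge1$. For $u<\tau$ we have $|\delta z(u)|<\delta$, so the integrand of $A$ lies in $\mathcal C$ by Condition 1.3. Since $d(0)$ consists of all unit vectors of $-\mathcal C$, the pair $(0,-A)$ solves the Skorohod problem for $A$ on $[0,\tau]$. Hence $\Gamma(A)(\tau)=0$, and (2.1) yields
$$1\le|z(\tau)-\Gamma(A)(\tau)|\le K\max_{s\le\tau}\Big|w(0)x_0+\int_0^sw\,dM\Big|.\qquad\square$$

The noise term is controlled by the usual exponential inequality. Set $\kappa=4m\alpha a^2$.

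**Lemma 2.2.** *Let $h:[0,t]\to[0,\infty)$ be deterministic and measurable, and let $\rho>0$ satisfy $\int_0^th^2\le\rho$. Then for $y>0$,*
$$\mathbf P\Big(\max_{s\le t}\Big|\int_0^sh\,dM\Big|\ge y\Big)\le2m\,e^{-y^2/(\kappa\rho)}.$$

*Proof.* Extend $h$ by zero and put
$$c_k=\lambda_k^{-1/2}\int_{\Lambda_{k-1}}^{\Lambda_k}h,\qquad S_k=\sum_{l\le k}c_l\,\sigma(X_{l-1})U_l.$$
By Cauchy–Schwarz, $\sum_kc_k^2\le\rho$. Since $h\ge0$, during the $k$th step the integral stays on the segment from $S_{k-1}$ to $S_k$. It therefore suffices to bound $\max_k|S_k|$.

For a unit vector $v$ and $\theta>0$, Condition 1.5 and successive conditioning give $\mathbf Ee^{\theta\langle v,S_k\rangle}\le e^{\alpha a^2\theta^2\rho}$. By Doob's inequality,
$$\mathbf P\Big(\max_k\langle v,S_k\rangle\ge\frac y{\sqrt m}\Big)\le\inf_{\theta>0}e^{-\theta y/\sqrt m+\alpha a^2\theta^2\rho}=e^{-y^2/(\kappa\rho)}.$$
Now sum over the $2m$ signed coordinate vectors $v$. $\square$

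**Lemma 2.3.** *There is a constant $C$ such that for all $\theta\in(0,4K\zeta]$, $s,t\ge0$ and $x\in G$,*
$$\int_Ge^{\theta|y|}\,Q_{s,s+t}(x,dy)\le C\big(1+e^{\theta(2K|x|-\delta t)}\big).$$
*In particular,*
$$\sup_{t\ge0}\mathbf Ee^{4K\zeta|\bar X(t)|}<\infty.\tag{2.4}$$

*Proof.* Let $r>r_0:=(2K|x_0|-\delta t)^+$. The function $w$ of Lemma 2.1 then satisfies
$$w(0)|x_0|\le\frac1{2K},\qquad\int_0^tw^2=\frac{w(t)-w(0)}\delta\le\frac1{\delta r}.$$
Note that the last bound does not depend on $t$. Since $\delta/(4K^2\kappa)=8K\zeta\ge2\theta$, Lemma 2.1 and Lemma 2.2 with $y=1/(2K)$ give
$$\mathbf P(|\hat X(t)|\ge r)\le2m\,e^{-2\theta r}.$$
Consequently
$$\mathbf Ee^{\theta|\hat X(t)|}\le e^{\theta r_0}+2m\int_{r_0}^\infty\theta e^{-\theta r}\,dr\le2m+1+e^{\theta(2K|x_0|-\delta t)}.$$
Apply this to the scheme restarted at $(s,x)$ at time $t'$. By (2.3), $t'\ge t-\sup_k\lambda_k$, and the claim follows. $\square$

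For $n\ge0$, let $I_n=[n^2,(n+1)^2)$, an interval of length $\ell_n=2n+1$. Put $\xi_n=\bar X(n^2)$ and define the random probability measure
$$\pi_n=\frac1{\ell_n}\int_{I_n}Q_{n^2,u}(\xi_n,\cdot)\,du.$$
This is the conditional mean, given $\mathcal F_{j(n^2)}$, of the normalized occupation measure of $\bar X$ on $I_n$. Let $V(x)=e^{\zeta|x|}$.

**Lemma 2.4.** *Almost surely $\sup_n\pi_n(V)<\infty$, and so $\{\pi_n\}$ is tight.*

*Proof.* Integrating the bound of Lemma 2.3, with $\theta=\zeta$, gives
$$\pi_n(V)\le C\Big(1+\frac{e^{2K\zeta|\xi_n|}}{\zeta\delta\,\ell_n}\Big).$$
By (2.4), $\mathbf E\sum_n\big(e^{2K\zeta|\xi_n|}/\ell_n\big)^2<\infty$. Hence the fraction tends to zero almost surely. $\square$

### 2.2 Identification of the limit

We first show that over a late time interval of fixed length, the scheme is close in law to the diffusion.

**Lemma 2.5.** *For $g\in C_b(G)$ and $t>0$, $Q_{s,s+t}g\to P_tg$ uniformly on compact sets as $s\to\infty$.*

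*Proof.* Since $P_tg$ is continuous, it suffices to prove that $Q_{s_n,s_n+t}g(x_n)\to P_tg(x)$ whenever $s_n\to\infty$ and $x_n\to x$. Let $\bar X^n,\hat X^n,M^n$ be the processes of the scheme restarted at $(s_n,x_n)$. Its largest step tends to zero. By (2.3), it is therefore enough to show that $\hat X^n\Rightarrow X^x$ as continuous processes.

Take $h=1_{[u,v]}$ in Lemma 2.2 and integrate the tail bound to obtain
$$\mathbf E|M^n(v)-M^n(u)|^4\le4m\kappa^2(v-u)^2.\tag{2.5}$$
By Kolmogorov's criterion, $\{M^n\}$ is tight. The drift integrals in (2.2) are $a$-Lipschitz and $\Gamma$ is continuous, so $\{(\hat X^n,M^n)\}$ is tight. As the steps vanish, it follows that $\bar X^n-\hat X^n\to0$ locally uniformly, in probability.

Pass to a subsequence along which $(\hat X^n,M^n)\Rightarrow(Y,Z)$. The continuous mapping theorem gives
$$Y=\Gamma\Big(x+\int_0^\cdot b(Y(s))\,ds+Z\Big)\tag{2.6}$$
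and, jointly with this convergence,
$$R^n:=M^n(M^n)^T-\int_0^\cdot\sigma\sigma^T(\bar X^n(s))\,ds\ \Rightarrow\ R:=ZZ^T-\int_0^\cdot\sigma\sigma^T(Y(s))\,ds.$$

The noise vectors are independent and centered, with identity covariance. Thus $M^n$ and $R^n$ are martingales along the grid of the restarted scheme. Fix $u<v$, and let $u_n,v_n$ be the last grid points not exceeding $u,v$. For every bounded continuous functional $H$ on path space,
$$\mathbf E\Big[H\big((\hat X^n,M^n)(\cdot\wedge u_n)\big)\big(R^n(v_n)-R^n(u_n)\big)\Big]=0,$$
and the same holds for the increment of $M^n$. By (2.5) the integrands are bounded in $L^2$, so both identities pass to the limit. Hence $Z$ and $R$ are continuous martingales in the filtration of $(Y,Z)$, and $Z$ has quadratic variation $\int_0^\cdot\sigma\sigma^T(Y)\,ds$.

By Condition 1.4 and Lévy's characterization, $W=\int_0^\cdot\sigma(Y)^{-1}dZ$ is a Wiener process, and $Z=\int_0^\cdot\sigma(Y)\,dW$. So (2.6) is equation (1.1), and $Y$ has the law of $X^x$. $\square$

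**Lemma 2.6.** *Almost surely, $\pi_n\Rightarrow\nu$.*

*Proof.* Fix an outcome for which $\{\pi_n\}$ is tight. Let $g\in C_b(G)$ and $t>0$, and put
$$\varepsilon_n(x)=\sup_{u\ge n^2}|Q_{u,u+t}g(x)-P_tg(x)|.$$
Only countably many distinct kernels occur here, so $\varepsilon_n$ is measurable. It is bounded by $2\|g\|_\infty$, and it tends to zero uniformly on compact sets by Lemma 2.5. Tightness therefore gives $\pi_n(\varepsilon_n)\to0$.

For fixed $n$ and $u\ge n^2$, write $p_u=Q_{n^2,u}(\xi_n,\cdot)$. Then $p_{u+t}(g)=p_u(Q_{u,u+t}g)$, so
$$|p_u(P_tg)-p_{u+t}(g)|\le p_u(\varepsilon_n).$$
Averaging over $u\in I_n$,
$$|\pi_n(P_tg)-\pi_n(g)|\le\pi_n(\varepsilon_n)+\frac1{\ell_n}\Big|\int_{I_n}\big(p_{u+t}(g)-p_u(g)\big)\,du\Big|\le\pi_n(\varepsilon_n)+\frac{2t\|g\|_\infty}{\ell_n}.$$
The right side tends to zero. Since $P_tg\in C_b(G)$, every limit point $\pi$ of $\{\pi_n\}$ satisfies $\pi(P_tg)=\pi(g)$ for all $g$ and $t$. By Theorem 1.1, $\pi=\nu$. $\square$

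It remains to compare the empirical measures with the measures $\pi_n$.

**Lemma 2.7.** *If $f$ is measurable and $0\le f\le V$, then almost surely*
$$\liminf_n\pi_n(f)\le\liminf_k\nu_k(f)\le\limsup_k\nu_k(f)\le\limsup_n\pi_n(f).$$

*Proof.* Let
$$D_n=\int_{I_n}f(\bar X(u))\,du-\ell_n\pi_n(f).$$
This variable is $\mathcal F_{j((n+1)^2)}$-measurable and has conditional mean zero given $\mathcal F_{j(n^2)}$. By Cauchy–Schwarz and (2.4),
$$\mathbf ED_n^2\le\ell_n^2\sup_u\mathbf E\,V(\bar X(u))^2\le C\ell_n^2.$$
The martingale series $\sum_nD_n/(n+1)^2$ is thus bounded in $L^2$ and converges almost surely. By Kronecker's lemma,
$$\frac1{n^2}\int_0^{n^2}f(\bar X(u))\,du-\frac1{n^2}\sum_{i<n}\ell_i\pi_i(f)\longrightarrow0\quad\text{a.s.}$$
Since $\sum_{i<n}\ell_i=n^2$, the second term is a weighted Cesàro mean. Its limit points lie between $\liminf_n\pi_n(f)$ and $\limsup_n\pi_n(f)$.

Finally, $\nu_k(f)=\Lambda_k^{-1}\int_0^{\Lambda_k}f(\bar X(u))\,du$ and $f\ge0$. So whenever $\Lambda_k\in I_n$ with $n\ge1$,
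$$\frac1{(n+1)^2}\int_0^{n^2}f(\bar X(u))\,du\le\nu_k(f)\le\frac1{n^2}\int_0^{(n+1)^2}f(\bar X(u))\,du.$$
The lemma follows because $(n+1)^2/n^2\to1$. $\square$

**Proof of Theorem 1.2.** Choose a countable family of continuous functions $f:G\to[0,1]$ that determines weak convergence of probability measures on $G$. By Lemmas 2.6 and 2.7, almost surely $\nu_k(f)\to\nu(f)$ for every $f$ in this family. $\square$

### 2.3 Proof of Theorem 1.3

Lemma 2.4 and Lemma 2.7 with $f=V$ show that $B:=\sup_k\nu_k(V)$ is almost surely finite. Fix an outcome for which $B<\infty$ and $\nu_k\Rightarrow\nu$. Since $V$ is continuous and nonnegative, $\nu(V)\le B$.

Let $f$ be continuous with $f/V\to0$ at infinity, and let $\epsilon>0$. Truncating $f$ at a sufficiently high level gives $g\in C_b(G)$ with $|f-g|\le\epsilon V$. Hence $f$ is $\nu$-integrable, and
$$\limsup_k|\nu_k(f)-\nu(f)|\le\lim_k|\nu_k(g)-\nu(g)|+2\epsilon B=2\epsilon B.$$
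Letting $\epsilon\downarrow0$ completes the proof. $\square$
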